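# Bounded curvature and analyticity of critical knots for O'Hara's energies with $p>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that critical knots of all scale-invariant O'Hara energies $E_{2/p,p}$, $p>1$, have bounded curvature, and that they are real analytic when $p$ is an integer. Previously only Hölder continuity of the tangent was known. The same conclusions hold for $E_{\alpha,p}$ with $\alpha\le1$. For all admissible exponents, critical knots have square-integrable curvature.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. For a closed curve $\gamma:\mathbb T\to\mathbb R^3$ with length $\mathcal L$ and intrinsic distance $d_\gamma$, O'Hara's energies [12] are
$$E_{\alpha,p}(\gamma)=\iint_{\mathbb T^2}\Big(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{d_\gamma(x,y)^\alpha}\Big)^p|\gamma'(x)||\gamma'(y)|\,dx\,dy ,$$
where $p\ge1$ and $2\le\alpha p<2p+1$. They are scale invariant when $\alpha p=2$.

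A *critical knot* is a unit-speed curve of finite energy at which the first variation of $\mathcal L^{\alpha p-2}E_{\alpha,p}$ vanishes in all smooth directions. Minimizers of unit length in a knot class are examples.

### Previous results

For $p=1$ the regularity theory is complete. Freedman, He and Wang [7] used Möbius invariance to show that local minimizers of $E_{2,1}$ are $C^{1,1}$. Critical knots of $E_{2,1}$ are smooth (He [9]; Blatt, Reiter and Schikorra [4]) and analytic (Blatt and Vorderobermeier [6]). For $2<\alpha<3$, smoothness is due to Blatt and Reiter [3] and analyticity to Vorderobermeier [15].

For $p>1$ the Euler–Lagrange system is degenerate. To my knowledge, the best results are the following two, and we use both.

* **Blatt [2].** A unit-speed curve of finite energy is bi-Lipschitz, and $\gamma'\in W^{(\alpha p-1)/(2p),\,2p}$. Hence $\gamma\in C^{1,\alpha/2-1/p}$ if $\alpha p>2$.
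* **Blatt, Reiter and Schikorra [5, Theorem I].** If $\alpha p=2$, every critical knot is $C^{1,\varepsilon}$ for some $\varepsilon>0$.

In [5, §3] the authors ask whether He's smoothness theorem extends to $p>1$, and point to the unknown maximal regularity for the fractional $p$-Laplacian as the obstacle. Lipschitz and $C^{1,\varepsilon}$ estimates have since been proved for the scalar fractional $p$-Laplacian [1, 8]. They do not cover the present system. See [11, §6] for the difficulties of the vector-valued case.

### New results

**Theorem 1.** *Let $p>1$ and $2\le\alpha p<2p+1$, and let $\gamma$ be a critical knot of $E_{\alpha,p}$.*

**(a)** *$\gamma\in W^{2,2}\cap B^{1+\alpha/2}_{\infty,2p}$. In particular $\gamma\in C^{1,\alpha/2}$ if $\alpha<2$, and $\gamma\in C^{2,\alpha/2-1}$ if $\alpha>2$.*

**(b)** *If $\alpha p=2$, or if $\alpha\le1$, then $\gamma\in C^{1,1}$.*

**(c)** *Suppose that $\alpha p=2$ and $p>3/2$, or that $\alpha\le1$. Then $\gamma\in C^2$, and $\gamma$ is $C^\infty$ outside $Z\cup(Z+\frac12)$, where $Z=\{\gamma''=0\}$. If $p$ is an integer, or if $Z=\emptyset$, then $\gamma$ is real analytic.*

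Part (b) extends the Freedman–He–Wang regularity theorem to all critical knots of the whole scale-invariant family. Part (c) answers the question of [5] affirmatively for every integer $p$.

For $\alpha p>2$, every tame knot class contains a minimizer [13]. By (c), all these minimizers are analytic when $p\ge3$ is an integer and $2/p<\alpha\le1$.

I do not prove more than $C^{1,1}$ when $\alpha p=2$ and $p\le3/2$, or more than (a) when $\alpha p>2$ and $\alpha>1$. Nor do I claim smoothness at inflection points for non-integer $p$.

### Method

The starting point is the idea of Kawakami and Nagasawa [10] that the energy density and its variations are generated by a single bilinear form in the tangent. Up to normalization, this form is the covariance over an arc. A closely related rewriting appears in [5].

In these terms the Euler–Lagrange equation has a strictly positive zero-order coefficient, and its degenerate weights are averages, hence smoother than the solution. This suffices for $\alpha\le1$. For $\alpha p=2$ and $1<p<2$ we also prove a maximum principle for the curvature, based on a new inequality (Proposition 5).

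## 2. The Euler–Lagrange equation

Fix a critical knot and put
$$u=\gamma',\qquad k=\alpha p,\qquad \rho=2p-2 .$$
By the results quoted above, $u$ is continuous. Let $\omega$ be its modulus of continuity. Constants may depend on $\gamma,\alpha,p$.

For an interval $I=[a,a+\ell]$, let $w_I$ be the mean of $w$ over $I$, and set
$$\operatorname{Cov}_I(w,\varphi)=(w\cdot\varphi)_I-w_I\cdot\varphi_I,\qquad \operatorname{Var}_Iw=\operatorname{Cov}_I(w,w),$$
$$V=V_I=\operatorname{Var}_Iu=1-|u_I|^2 .$$
The form of [10] is $\operatorname{Cov}_I/|u_I|^2$. We integrate over arcs with the measure $d\mu=\ell^{-k}\,da\,d\ell$ on $\mathbb T\times(0,\frac12)$.

Since $\gamma$ is bi-Lipschitz, $V$ stays in a compact subset of $[0,1)$. Also
$$V\le\omega(\ell)^2,\qquad \ell\,\partial_aV=|u(a+\ell)-u_I|^2-|u(a)-u_I|^2=O(\omega(\ell)^2).\tag{1}$$

Define the increasing functions
$$g(t)=(1-t)^{-\alpha/2}-1,\quad G=g^p,\quad P=kg^{p-1},\quad R(t)=P(t)\big((1-t)^{-1-\alpha/2}-1\big).$$
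On the range of $V$ we have $P\asymp t^{p-1}$ and $G\asymp R\asymp t^p$. The energy is $E=2\int G(V)\,d\mu$.

With $I_+=[x,x+\ell]$ and $I_-=[x-\ell,x]$, put
$$U(x)=\frac{k-2}2E+\int_0^{1/2}\big(G(V_{I_+})+G(V_{I_-})\big)\ell^{-k}\,d\ell .$$
This function is integrable and lower semicontinuous. It has no zero, since otherwise $u$ would be constant. Therefore
$$U\ge c_0>0 .$$

Let $\mathcal X$ be the space of continuous $w$ with $\int(\operatorname{Var}_Iw)^p\,d\mu<\infty$. It contains $u$ and all Lipschitz maps, and it is closed under products and translations.

**Lemma 2.** *There is $\lambda\in\mathbb R^3$ such that, for all $\varphi\in\mathcal X$,*
$$\int P(V)\operatorname{Cov}_I(u,\varphi)\,d\mu+\int_{\mathbb T}U\,u\cdot\varphi=\int R(V)\,u_I\cdot\varphi_I\,d\mu+\lambda\cdot\int_{\mathbb T}\varphi .\tag{2}$$

*Proof.* Let $\varphi$ be smooth with mean zero, and consider the closed curves with derivative $u^t=u+t\varphi$. The chord and the arc over $I$ have lengths $\ell|u^t_I|$ and $\ell(|u^t|)_I$.

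For $\ell\le1/4$ and small $t$, the bracket in the energy is the product of $\ell^{-\alpha}$, a smooth positive function of these two averages, and
$$(|u^t|)_I^2-|u^t_I|^2=\frac1{2\ell^2}\iint_{I^2}|u^t(x)||u^t(y)|\,\Big|\frac{u^t(x)}{|u^t(x)|}-\frac{u^t(y)}{|u^t(y)|}\Big|^2dx\,dy .$$
This expression and its $t$-derivative are $O(V+\ell^2)$, and $(V+\ell^2)^p\in L^1(\mu)$. For $1/4<\ell<1/2$, the energy density is uniformly Lipschitz in $t$, and each fixed $I$ remains the shorter arc for small $t$.

So we may differentiate under the integral. With $\zeta=u\cdot\varphi$,
$$\tfrac12\delta E=\int\Big\{P(V)\big[\zeta_I-(1-V)^{-1-\alpha/2}u_I\cdot\varphi_I\big]+G(V)\big(\zeta(a)+\zeta(a+\ell)\big)\Big\}d\mu .$$
Since $\delta\mathcal L=\int\zeta$, this gives (2) for smooth $\varphi$ of mean zero. Choose $\lambda$ so that (2) also holds for constants. Mollifications of $\varphi\in\mathcal X$ converge uniformly and in the seminorm of $\mathcal X$, so Hölder's inequality gives the general case. ∎

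## 3. Proof of (a)

For $w\in\mathcal X$ put
$$\mathcal D(w)=\int P(V)\operatorname{Var}_Iw\,d\mu+\int_{\mathbb T}U|w|^2,\qquad \mathcal P(w)=\int V^p|w_I|^2\,d\mu .$$
The next lemma adapts a classical device for continuous solutions of systems with quadratic growth.

**Lemma 3.** *For every $\varepsilon>0$ there are $\delta,C>0$ such that, for all $w\in\mathcal X$,*
$$\mathcal P(w)\le\varepsilon\mathcal D(w)+C\sup_{|I|\ge\delta}|w_I|^2 .$$

*Proof.* Choose a smooth $\tilde u$ with $|u-\tilde u|\le\varepsilon$, and test (2) with $\varphi=(u-\tilde u)|w|^2$. Expanding $|w|^2=|w_I|^2+2w_I\cdot(w-w_I)+|w-w_I|^2$ gives
$$\operatorname{Cov}_I(u,\varphi)\ge(V-C_\varepsilon\ell V^{1/2})|w_I|^2-\varepsilon V|w_I|^2-3\varepsilon\operatorname{Var}_Iw .$$
The other three terms of (2) are bounded by $C\varepsilon(\mathcal D+\mathcal P)$. By Young's inequality, $C_\varepsilon\ell V^{p-1/2}\le\varepsilon V^p+C'_\varepsilon\ell^{2p}$. Thus, for small $\varepsilon$,
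$$\mathcal P(w)\le C\varepsilon\mathcal D(w)+C_\varepsilon\int\ell^{2p}|w_I|^2\,d\mu .$$
The arcs with $\ell<\delta$ contribute at most $C_\varepsilon\delta^{2p+1-k}\|w\|_{L^2}^2$. This is at most $\varepsilon\mathcal D(w)$ for small $\delta$. ∎

Let a superscript $h$ refer to the translate $u^h=u(\cdot+h)$, and take $w=u^h-u$. Subtract the equations (2) for $u^h$ and $u$, tested with $w$. Apply to each term the identity
$$(A'x'-Ax)\cdot(x'-x)=\tfrac12(A'+A)|x'-x|^2+\tfrac12(A'-A)(|x'|^2-|x|^2).\tag{3}$$
The last summand is nonnegative for the $P$-term. It vanishes for the $U$-term, because $|u|=1$. It is nonpositive for the $R$-term, because $|u_I|^2=1-V$. Hence
$$\mathcal D(w)+\mathcal D^h(w)\le C\big(\mathcal P(w)+\mathcal P^h(w)\big).$$
Since $|w_I|\le2|h|/\ell$, Lemma 3 gives $\mathcal D(w)\le Ch^2$. Thus $v:=u'\in L^2$, and by Fatou's lemma
$$\int_0^{1/2}q(\ell)\ell^{-k}\,d\ell<\infty,\qquad q(\ell):=\int_{\mathbb T}V_I^{p-1}\operatorname{Var}_Iv\,da .$$

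Fix $\ell$, and consider the $C^1$ curve $X(a)=u(a+\ell\,\cdot)-u_I$ in $L^2(0,1)$. It satisfies $\|X\|^2=V_I$ and $\|X'\|^2=\operatorname{Var}_Iv$. So $Y=\|X\|^{p-1}X$ satisfies $\int\|Y'\|^2da\le p^2q(\ell)$. For $h=\ell/2$, identity (3) gives
$$\big(\operatorname{Var}_I(u^h-u)\big)^p=\|X(a+h)-X(a)\|^{2p}\le C\|Y(a+h)-Y(a)\|^2\le C\ell q(\ell).$$

The third difference $\Delta_h^3\gamma(a)$ is the difference of the integrals of $u^h-u$ over the two halves of $I$. Therefore $\|\Delta_h^3\gamma\|_\infty^{2p}\le C\ell^{2p+1}q(\ell)$, and
$$\int_0^{1/4}\big(h^{-1-\alpha/2}\|\Delta_h^3\gamma\|_\infty\big)^{2p}\,\frac{dh}h<\infty .$$
As $1+\alpha/2<3$, this is the characterization of $B^{1+\alpha/2}_{\infty,2p}$ by differences [14, §2.5.12]. This proves (a). ∎

We apply the same characterization to $u\in W^{1,2}\subset B^{1/2}_{\infty,2}$ (see [14, §2.7.1]) and to $u\in B^{\alpha/2}_{\infty,2p}$. It gives
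$$\int_0^{1/2}\omega(\ell)^2\ell^{-2}\,d\ell<\infty,\qquad\text{and, if }\alpha<2,\qquad\int_0^{1/2}\omega(\ell)^{2p}\ell^{-k-1}\,d\ell<\infty .\tag{4}$$

## 4. A formula for the curvature, and (b) for $\alpha\le1$

Define
$$T(x)=U(x)+\int_0^{1/2}\!\!\int_{x-\ell}^xP(V_I)\,da\;\ell^{-k-1}d\ell,\qquad N_\pm(x,\ell)=\int_0^1(1-s)\,v(x\pm\ell s)\,ds .$$
Note that $N_\pm=\pm(u_{I_\pm}-u(x))/\ell$.

**Lemma 4.** *If $\int_0^{1/2}\omega(\ell)^\rho\ell^{-k}d\ell<\infty$, then $u$ is Lipschitz, and almost everywhere*
$$Tv=K:=(\mathrm{Id}-u\otimes u)\int_0^{1/2}\sum_\pm(P+R)(V_{I_\pm})\,N_\pm\,\ell^{-k}\,d\ell .\tag{5}$$

*Proof.* By (1), the functions $T\ge c_0$ and
$$F(x)=\lambda+\int_0^{1/2}\!\!\int_{x-\ell}^x(P+R)(V_I)\,u_I\,da\;\ell^{-k-1}d\ell$$
are finite and continuous. By Fubini's theorem, (2) says that $Tu=F$. Hence, for fixed $x_0$,
$$T(x)\big(u(x)-u(x_0)\big)=\int_0^{1/2}\big(\Phi_\ell(x)-\Phi_\ell(x_0)\big)\ell^{-k}d\ell ,\tag{6}$$
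where
$$\Phi_\ell(x)=\frac1\ell\int_{x-\ell}^x\big[P(V_I)(u_I-u(x_0))+R(V_I)u_I\big]da-\sum_\pm G(V_{I_\pm})\,u(x_0).$$

Let $|x-x_0|\le h$. If $\ell\le h$, then $|\Phi_\ell(x)|\le C\omega(\ell)^\rho\omega(h)$. If $\ell>h$, then $|\Phi_\ell'(x)|\le C\omega(\ell)^{\rho+1}/\ell$ by (1), and $h\omega(\ell)/\ell\le2\omega(h)$. In both cases
$$|\Phi_\ell(x)-\Phi_\ell(x_0)|\le C\omega(\ell)^\rho\min\{\omega(h),h/\ell\}.$$
Therefore
$$c_0\,\omega(h)\le C\omega(h)\int_0^\delta\omega(\ell)^\rho\ell^{-k}d\ell+C_\delta h .$$
Taking $\delta$ small shows that $u$ is Lipschitz.

Now let $u$ be differentiable at $x_0$. Divide (6) by $x-x_0$ and let $x\to x_0$, using dominated convergence. Projecting onto $u(x_0)^\perp$, which contains $v(x_0)$, gives (5). ∎

If $\alpha\le1$, then $2\le k\le p$. Since $\omega(\ell)\le C\ell^{1/2}$, we get $\omega(\ell)^\rho\ell^{-k}\le C\omega(\ell)^2\ell^{-2}$. So (4) and Lemma 4 prove (b) for $\alpha\le1$. This includes the case $\alpha p=2$, $p\ge2$.

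## 5. Part (b) implies part (c)

In the cases of (c), $\beta:=2p-1-k$ is positive. By (b), $\omega(\ell)\le C\ell$, so (5) holds. Both $K$ and $T$ are continuous by dominated convergence. Hence $\gamma\in C^2$.

Write $V_I=\ell^2\bar V(a,\ell)$, where
$$\bar V(a,\ell)=\int_0^1\!\!\int_0^1(\min\{s,t\}-st)\,v(a+\ell s)\cdot v(a+\ell t)\,ds\,dt .$$
Each of $G,P,R$ is $t^{p-1}$ times a function analytic on $[0,1)$. So the integrals defining $T$ and $K$ are taken against $\ell^{\beta-1}d\ell$. Their integrands are built from $\bar V^{p-1}$, analytic functions of $\ell^2\bar V$, and $N_\pm$. Moreover
$$\ell\,\partial_a\bar V=|N_-(a+\ell,\ell)|^2-|N_+(a,\ell)|^2,\qquad \ell\,\partial_xN_\pm=\pm(v_{I_\pm}-v(x)).$$

Fix an irrational $\vartheta\in(0,\min\{1,\beta\})$. Suppose that $v\in C^r$ near a compact interval $J$, for some $r\ge0$. For small $\ell$, the functions $\bar V$ and $N_\pm$ are then $O(1)$ in $C^r$ and $O(1/\ell)$ in $C^{r+1}$ near $J$. By interpolation,
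$$\bar V,\ N_\pm\ \text{ are bounded, and are }O(\ell^{-\vartheta})\text{ in }C^{r+\vartheta}\text{ near }J.\tag{7}$$
By the standard composition estimate in Hölder spaces, the same holds for smooth functions of them.

**Smoothness.** Let $\Omega=\mathbb T\setminus(Z\cup(Z+\frac12))$. Suppose that $v\in C^r_{\rm loc}(\Omega)$, and let $J\subset\Omega$. Split the $\ell$-integrals by a smooth cutoff at a small scale.

For small $\ell$, $\bar V$ is bounded below near $J$. By (7) and $\vartheta<\beta$, the small-scale parts of $T$ and $K$ are $C^{r+\vartheta}$ on $J$.

The remaining parts are built from $u(x)$, from integrals of the form
$$\int_{|z|<1/2}H\big(z,\gamma(x+z)-\gamma(x)\big)\,dz,$$
and from a primitive of such an integral. Here $H$ vanishes for small $z$. It is smooth near the values that occur, because $V_{I_\pm}>0$ for $x\in J$.

Split this integral by another cutoff. The part near $z=\pm\frac12$ is $C^{r+2}$, since $\gamma\in C^{r+2}$ near $J$ and near $J+\frac12$. The other part is $C^{r+2}$ too: after substituting $y=x+z$, it is a smooth function of $(x,\gamma(x))$.

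Thus $v=K/T\in C^{r+\vartheta}_{\rm loc}(\Omega)$. By induction, $v\in C^\infty(\Omega)$.

**Analyticity.** We use a variant of Angenent's parameter trick [16]. Assume that $p\in\mathbb N$ or $Z=\emptyset$. In the second case, $\bar V$ is bounded below on $\mathbb T\times[0,\frac12]$. So in both cases $t^{p-1}$ is holomorphic near the range of $\bar V$.

For $w$ in a small ball $B$ about $u$ in $C^1(\mathbb T;\mathbb C^3)$, define $T[w]$ and $K[w]$ by substituting $(w,w')$ for $(u,v)$ in $\bar V$, $N_\pm$ and $u\otimes u$. We use the bilinear dot product and keep the constant $E$ fixed. These maps are holomorphic into $C^0$, and they are bounded in $C^\vartheta$ by the argument for (7). Hence
$$\mathcal C(w)=(1+\partial_x)^{-1}\big(w+K[w]/T[w]\big)$$
is holomorphic from $B$ to $C^1$ and bounded in $C^{1+\vartheta}$. For small real $h$ we have $u^h\in B$ and $\mathcal C(u^h)=u^h$.

Let $S_N$ be the $N$-th Fejér mean. Then $(1-S_N)\mathcal C\to0$ in $C^1$, uniformly on $B$. By Cauchy's estimate and the inverse function theorem, for large $N$ the map
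$$w\mapsto w-(1-S_N)\mathcal C(w)$$
is biholomorphic near $u$. It sends $u^h$ to the trigonometric polynomial $(S_Nu)(\cdot+h)$, which is entire in $h$. So $h\mapsto u^h\in C^1$ is analytic near $0$, and $u$ is real analytic. ∎

## 6. Part (b) for $\alpha p=2$ and $1<p<2$

Now $k=2$ and $0<\rho<2$. Let $d\nu(b)=b^{\rho-2}\,db$ on $(0,\infty)$.

Let $f\in C^2(\mathbb R;\mathbb R^3)$ have bounded second derivative, with $|f|\le1$ and $|f'|\le1$. Assume that $e=f'(0)$ is a unit vector. For $a,b\ge0$ define
$$\sigma(a,b)=\frac{(12\operatorname{Var}_{[-a,b]}f)^{1/2}}{a+b}\in[0,1],\qquad \sigma_1(b)=\sigma(b,0),\qquad\sigma_2(b)=\sigma(0,b),$$
$$M_1(b)=2\big(f(0)-f_{[-b,0]}\big),\qquad M_2(b)=2\big(f_{[0,b]}-f(0)\big).$$
Put $\phi_i=\sigma_i^\rho$ and $n_i(b)=M_i(b)\cdot e/b\in[-1,1]$, and let
$$D(\ell)=\int_0^1\sigma\big((1-t)\ell,t\ell\big)^\rho\,dt-\frac12\sum_{i=1}^2\phi_i(\ell)\,n_i(\ell).$$
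For affine $f$ we would have $\sigma=n_i=1$. Comparing $f$ with its tangent line gives
$$|D(\ell)|\le C\ell\,\|f''\|_\infty .\tag{8}$$

**Proposition 5.** *For $0<\rho<2$,*
$$\int_0^{1/2}D\,d\nu\ge-C(\rho)\,\|f\|_\infty^{\rho+1}.$$

We prove this in §7. Here we deduce the remaining case of (b).

**Reduction to a convex problem.** Since $g(t)\ge\alpha t/2$, we can write $P(t)=c_*t^{p-1}+P_1(t)$ with $c_*>0$ and $0\le P_1\le Ct^p$. Define $U_1$ and $F_1$ by
$$c_*U_1(x)=U(x)+\int_0^{1/2}\!\!\int_{x-\ell}^xP_1(V_I)\,\frac{da\,d\ell}{\ell^3},$$
$$c_*F_1(x)=\lambda+\int_0^{1/2}\!\!\int_{x-\ell}^x(P_1+R)(V_I)\,u_I\,\frac{da\,d\ell}{\ell^3}.$$
By (1), the $x$-derivatives of all the $\ell$-integrands, including that of $U$, are $O(\omega(\ell)^{2p}\ell^{-3})$. So $U_1,F_1\in C^1$ by (4). Also $\min U_1>0$.

Equation (2) now says that $u$ is a critical point of the strictly convex functional
$$\mathcal J(w)=\frac1{2p}\int(\operatorname{Var}_Iw)^p\,d\mu+\int_{\mathbb T}\Big(\frac12U_1|w|^2-F_1\cdot w\Big)$$
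on $\mathcal X$. Thus $u$ is its unique minimizer.

**Regularization.** For small $\varepsilon>0$ put $\tau=\varepsilon^{1+2/\rho}$. Obtain $\mathcal J_\varepsilon$ from $\mathcal J$ by restricting $\mu$ to $\ell>\tau$ and adding $\frac\varepsilon2\int|w'|^2$. Its minimizer $w=w_\varepsilon\in W^{1,2}$ solves
$$-\varepsilon w''+\mathcal Aw+U_1w=F_1,\tag{9}$$
where
$$\mathcal Aw(x)=\int_\tau^{1/2}\!\!\int_{x-\ell}^x(\operatorname{Var}_Iw)^{p-1}\big(w(x)-w_I\big)\frac{da\,d\ell}{\ell^3}.$$
Hence $w\in C^3$. Taking the scalar product of (9) with $w$ at a maximum of $|w|$ gives $\|w\|_\infty\le C$. Here and below, constants do not depend on $\varepsilon$.

**Gradient bound.** Let $\Lambda=\max|w'|=|w'(x_0)|$. We claim that $\Lambda\le C$, and we may assume that $\Lambda\ge1+\|w\|_\infty$. First,
$$|\mathcal Aw|\le C\int_0^\infty\min\{\Lambda\ell,1\}^{\rho+1}\ell^{-2}d\ell\le C\Lambda ,$$
so $\|w''\|_\infty\le C\Lambda/\varepsilon$. The inequality $\Lambda^2\le C\|w\|_\infty\|w''\|_\infty$ then gives $\Lambda\le C/\varepsilon$.

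Take $f=w(x_0+\cdot)/\Lambda$. Direct differentiation gives
$$(\mathcal Aw)'(x_0)\cdot e=12^{-\rho/2}\Lambda^{\rho+1}\int_\tau^{1/2}D\,d\nu .$$
By (8),
$$\int_0^\tau|D|\,d\nu\le C\tau^\rho/\varepsilon=C\varepsilon^{\rho+1}\le C\Lambda^{-\rho-1}.$$
Since $\|f\|_\infty\le C/\Lambda$, Proposition 5 yields $(\mathcal Aw)'(x_0)\cdot e\ge-C$.

Also $w'''(x_0)\cdot e\le0$, because $w'\cdot e$ is maximal at $x_0$. Differentiating (9) therefore gives $U_1(x_0)\Lambda\le C$, as claimed.

**Passing to the limit.** A subsequence of $w_\varepsilon$ converges uniformly to a Lipschitz map $w_0$. Since $u\in W^{1,2}$, we have
$$\mathcal J_\varepsilon(w_\varepsilon)\le\mathcal J_\varepsilon(u)\le\mathcal J(u)+C\varepsilon .$$
By Fatou's lemma $\mathcal J(w_0)\le\mathcal J(u)$, so $u=w_0$ is Lipschitz. ∎

## 7. Proof of Proposition 5

Throughout this section $\ell=a+b$, $s=a/\ell$ and $t=b/\ell$. We write $n^+,n^-\ge0$ for the positive and negative parts of $n$.

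Put $\Sigma(a,b)=\ell^3\sigma(a,b)^2$ and $\Sigma_i(b)=b^3\sigma_i(b)^2$. Since $\Sigma(a,b)=12\min_z\int_{-a}^b|f-z|^2$, it is nondecreasing in $a$ and in $b$. Differentiation and the decomposition of variance give $|M_i'|\le1$ and
$$\Sigma_i(b)=3\int_0^bx^2|M_i'|^2dx,\qquad \Sigma(a,b)=\Sigma_1(a)+\Sigma_2(b)+\frac{3ab}\ell\,|M_1(a)+M_2(b)|^2.\tag{10}$$
Because $s^3+t^3+3st=1$, concavity of $x^{\rho/2}$ implies
$$\sigma(a,b)^\rho\ge s^3\phi_1(a)+t^3\phi_2(b)+3st\,|sn_1(a)+tn_2(b)|^\rho .\tag{11}$$

### 7.1. The case $\rho\le1$

Drop the index $i$, and let $j(b)=3b^{-3}\int_0^bx^2|M'|\,dx$. By (10), $j\le\sigma\le\phi$. Integrating $|M'|=(b^3j)'/(3b^2)$ by parts gives
$$|n(b)|\le\frac13\phi(b)+\frac2{3b}\int_0^b\phi .\tag{12}$$

Let $0<\beta<1$, and put
$$c_1=\int_0^1t^{3+\beta}dt=\frac1{4+\beta},\qquad c_2=3\int_0^1st^{2+\beta}dt=\frac3{(3+\beta)(4+\beta)}\le\frac14 .$$
Use $|z|^\rho\ge z$ for $|z|\le1$ in (11), and integrate. This gives
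$$\int_0^\infty D\,\frac{d\ell}{\ell^{1+\beta}}\ge\sum_i\int_0^\infty\Big[\tfrac12(1-\phi_in_i)-c_1(1-\phi_i)-c_2(1-n_i)\Big]\frac{db}{b^{1+\beta}} .$$
Each term is integrable, being bounded and $O(b)$ at $0$.

Since $1-\phi n\ge\max\{1-n^+,1-\phi\}$, the bracket is at least
$$c_2(1-|n_i|)+\big(\tfrac12-c_1-2c_2\big)(1-\phi_i).$$
By (12) and Fubini's theorem, the weighted integral of $1-|n_i|$ is at least $\frac{3+\beta}{3(1+\beta)}$ times that of $1-\phi_i$. The resulting total coefficient of $1-\phi_i$ is
$$\frac{\beta}{2(3+\beta)(4+\beta)}\Big(5+\beta-\frac4{1+\beta}\Big)\ge\frac\beta{40}.$$
As $|f|\le1$, we have $\sigma_i(b)\le\frac12$ for $b\ge7$. Thus
$$\int_0^\infty D\,\ell^{-1-\beta}d\ell\ge c(\rho)>0,$$
uniformly in $\beta$.

Note that $|D(\ell)|\le C\|f\|_\infty^\rho\ell^{-\rho}$. Take $\beta=1-\rho$ if $\rho<1$. If $\rho=1$, let $\beta\to0$, using this bound and (8). Removing the range $\ell>\frac12$ leaves
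$$\int_0^{1/2}D\,d\nu\ge c(\rho)-C\|f\|_\infty^\rho\ge-C'\|f\|_\infty^{\rho+1}.$$
This proves Proposition 5 for $\rho\le1$.

### 7.2. A one-sided inequality for $1<\rho<2$

Put $\eta=\rho-1\in(0,1)$, so that $d\nu=b^{\eta-1}db$. Define
$$\kappa=\frac3{12+7\eta+8\eta^2},\qquad \kappa'=\frac3{(3-\eta)(4-\eta)} .$$

**Lemma 6.** *There is $\theta=\theta(\rho)\in(0,1)$ with the following property. Let $m:[0,\infty)\to\mathbb R$ be $1$-Lipschitz and eventually constant, with $m(0)=0$, and put $n=m/b$. Let $\phi\in L^1(\nu)$ take values in $[0,1]$ and satisfy*
$$b^3\phi(b)-a^3\phi(a)\ge3\int_a^bx^2|m'|^\rho dx\qquad(0\le a<b).\tag{13}$$
*Then*
$$\frac12\int\phi\,n^+d\nu\le\theta\int\Big[\frac\phi{4-\eta}+\kappa(n^+)^\rho-\kappa'\rho^{-\rho}(n^-)^\rho\Big]d\nu .$$

*Proof.* **Step 1: reduction to $m\ge0$.** Let
$$b^*=\max\{x\le b:m(x)\ge0\},\qquad\tilde\phi(b)=(b^*/b)^3\phi(b^*).$$
The pair $(m^+,\tilde\phi)$ satisfies the hypotheses, and $\tilde\phi=\phi$ where $m\ge0$.

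Let $(b_0,b_1)$, with $b_1\le\infty$, be a component of $\{m<0\}$. By (13) and Fubini's theorem,
$$\int_{b_0}^{b_1}\frac{\phi-\tilde\phi}{4-\eta}\,d\nu\ge\kappa'\int_{b_0}^{b_1}|m'|^\rho\big(1-(x/b_1)^{3-\eta}\big)d\nu(x).$$
Hölder's inequality gives $|m(b)|^\rho\le\rho^\eta b^{\eta/\rho}\int_{b_0}^b|m'|^\rho x^{\eta^2/\rho}dx$. Integrating against $b^{-2}db$ yields the Hardy inequality
$$\int_{b_0}^{b_1}|n|^\rho d\nu\le\rho^\rho\int_{b_0}^{b_1}|m'|^\rho\big(1-(x/b_1)^{1/\rho}\big)d\nu(x).$$
Since $1/\rho<3-\eta$, the contribution of $\phi-\tilde\phi$ dominates the term containing $n^-$. So we may assume that $m\ge0$.

**Step 2: a bound for the tail.** Put
$$H=\frac\phi{4-\eta}+\kappa n^\rho,\qquad Q(b)=b^{-\eta}\int_b^\infty H\,d\nu .$$
By (13),
$$b^\eta Q(b)\ge\frac{b^\eta\phi(b)}{(3-\eta)(4-\eta)}+\int_b^\infty\big(\kappa'|m'|^\rho+\kappa n^\rho\big)d\nu .$$
Differentiating $m^\rho/b$ and using Young's inequality,
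$$b^\eta n(b)^\rho=\int_b^\infty(n^\rho-\rho n^\eta m')\,d\nu\le\int_b^\infty\Big(\frac{3+\eta}3n^\rho+3^\eta|m'|^\rho\Big)d\nu .$$
Moreover
$$\frac{\kappa'}\kappa\ge\frac{(3+\eta)(4+\eta)}{(3-\eta)(4-\eta)}\ge e^{7\eta/6}\ge3^\eta .$$
Therefore
$$Q\ge\frac{\phi}{(3-\eta)(4-\eta)}+\frac{3\kappa n^\rho}{3+\eta}.\tag{14}$$

**Step 3: adding a total derivative.** Let $\Psi(q)=q-\frac\rho{\rho+1}\,q\,(9q/2)^{1/\rho}$ for $0\le q\le\frac29$. Extend it by the constant $\frac2{9(2+\eta)}$, which gives a $C^1$ function. Set
$$\Theta=H\big(1-\Psi'(Q)\big)+\eta\big(\Psi(Q)-Q\Psi'(Q)\big).$$
Since $bQ'=-\eta Q-H$, we have $(\Theta-H)\,b^{\eta-1}=(b^\eta\Psi(Q))'$. The function $b^\eta\Psi(Q)$ tends to zero at $0$ and at $\infty$. Hence $\int\Theta\,d\nu=\int H\,d\nu$, and it suffices to prove the pointwise bound $\frac12\phi n\le\theta\,\Theta$.

*Case $Q\ge\frac29$.* Here
$$\Theta-\tfrac12\phi n=\frac\phi{4-\eta}+\kappa n^\rho+\frac{2\eta}{9(2+\eta)}-\frac12\phi n .$$
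This is affine in $\phi$ and positive at $\phi=0$. At $\phi=1$ it decreases in $n\in[0,1]$, because $\kappa\rho\le\frac12$. At $\phi=n=1$ it equals
$$\frac{\eta\,(96-340\eta+326\eta^2+80\eta^3)}{36(2+\eta)(4-\eta)(12+7\eta+8\eta^2)},$$
which is positive because $340^2<4\cdot96\cdot326$. So $\Theta-\frac12\phi n\ge c(\rho)>0$, which suffices.

*Case $Q<\frac29$.* If $Q=0$, then $\phi=n=0$ by (14). Otherwise put
$$r=(9Q/2)^{1/\rho},\qquad X=\frac{\phi}{(4-\eta)r^\rho},\qquad Y=\frac{\kappa n^\rho}{r^\rho}.$$
Then (14) reads $\frac29\ge\frac X{3-\eta}+\frac{3Y}{3+\eta}$. In particular $X$ and $Y$ are bounded, and $XY\le\frac1{27}$. Also
$$r^{-\rho-1}\Theta=X+Y+\frac\eta{2+\eta}\cdot\frac29\ge\Big(1+\frac\eta8\Big)X+\Big(1+\frac\eta4\Big)Y,$$
$$r^{-\rho-1}\frac{\phi n}2=\frac{4-\eta}2\,X\Big(\frac Y\kappa\Big)^{1/\rho}\le\frac{4-\eta}{2\rho}\,X\Big(\frac Y\kappa+\eta\Big).$$
With $W=(4-\eta)(12+7\eta+8\eta^2)$, subtraction gives
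$$r^{-\rho-1}\Big(\Theta-\frac{\phi n}2\Big)\ge\frac{8-7\eta+5\eta^2}{8\rho}X+\frac{4+\eta}4Y-\frac W{6\sqrt{27}\,\rho}\sqrt{XY}.$$
This quadratic form in $(\sqrt X,\sqrt Y)$ is positive definite if
$$\tfrac{243}2(1+\eta)(4+\eta)(8-7\eta+5\eta^2)>W^2 .$$
Even with $120$ in place of $\frac{243}2$, the difference of the two sides is
$$1536-96\eta-3496\eta^2+2128\eta^3+231\eta^4+400\eta^5-64\eta^6 .$$
On $[0,1]$ this is at least $1440-3496\eta^2+2128\eta^3$, which decreases to the value $72$ at $\eta=1$. Thus
$$\Theta-\tfrac12\phi n\ge c\,r^{\rho+1}(X+Y)\ge c'\phi n,$$
with $c'=c'(\rho)>0$. This proves the lemma. ∎

### 7.3. The case $1<\rho<2$

**Separating the two sides.** Convexity gives
$$|x-z|^\rho\ge\Big(\frac\xi{1+\xi}\Big)^\eta x^\rho-\xi^\eta z^\rho\qquad(x,z\ge0,\ \xi>0).$$
Define, with $s=1-t$,
$$L_t(n)=t^\rho\Big[\Big(\frac t{t+\rho s}\Big)^\eta(n^+)^\rho-\Big(\frac s{\rho t}\Big)^\eta(n^-)^\rho\Big].$$
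Then $|sn_1+tn_2|^\rho\ge L_s(n_1)+L_t(n_2)$. Indeed, if $n_1<0\le n_2$, take $\xi=t/(\rho s)$, and argue symmetrically if $n_2<0\le n_1$. If both are nonnegative, use superadditivity of $x^\rho$. If both are negative, the right side is negative.

For $S\subset(0,\infty)^2$ let $A(S)=\iint_S\sigma^\rho\ell^{\rho-3}\,da\,db$. Note that $\ell^{\rho-3}da\,db=dt\,d\nu(\ell)$. Integrating (11) gives
$$A\big((0,\infty)^2\big)\ge\sum_i\int\Big[\frac{\phi_i}{4-\eta}+c_+(n_i^+)^\rho-c_-(n_i^-)^\rho\Big]d\nu,\tag{15}$$
where
$$c_+=3\int_0^1\frac{s\,t^{2+\eta}}{(1+\eta s)^\eta}\,dt,\qquad c_-=3\rho^{-\eta}\int_0^1s^{1+\eta}t^{2-\eta}\,dt .$$

We claim that $c_+\ge\kappa$ and $c_-\le\kappa'\rho^{-\rho}$. For the first bound, $(1+\eta s)^\eta\le1+\eta^2s$ and Jensen's inequality give
$$\frac3{c_+}\le(3+\eta)(4+\eta)\Big(1+\frac{2\eta^2}{5+\eta}\Big)\le12+7\eta+8\eta^2 .$$
For the second, write $c_-=\kappa'\rho^{-\rho}\exp\psi(\eta)$, where
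$$\psi(\eta)=\log\frac{(1+\eta)\,\Gamma(2+\eta)\,\Gamma(5-\eta)}{24}.$$
We have $\psi(0)=\psi(1)=0$ and $\psi'(0)=-\frac1{12}$. On $[0,1]$,
$$\tfrac12(1+\eta)^3\psi'''(\eta)\ge1-\sum_{j\ge2}\Big(\frac{1+\eta}{j+\eta}\Big)^3\ge1-8\sum_{j\ge3}j^{-3}>0 .$$
So $\psi'$ is convex and changes sign only once, from negative to positive. Hence $\psi\le0$ on $[0,1]$, which proves the claim.

**Localization.** Let $r\le\frac18$. Replace $M_i(b)$ by $M_i(b\wedge r)$, and define $\Sigma^r,\sigma^r,\phi_i^r,n_i^r,A^r$ from these functions through (10). Inequalities (11) and (15) remain valid, since they follow from (10) alone.

The pairs $\big(M_i(\cdot\wedge r)\cdot e,\ \phi_i^r\big)$ satisfy the hypotheses of Lemma 6. In particular, (13) follows from the first formula in (10) and concavity of $x^{\rho/2}$. Hence
$$\mathcal K(r):=\frac12\sum_i\int_0^r\phi_in_i^+\,d\nu\le\theta\,A^r\big((0,\infty)^2\big).$$

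On $[0,r]^2$ we have $\Sigma^r=\Sigma$. Outside this square, (10) and the monotonicity of $\Sigma$ give
$$\Sigma^r(a,b)\le\frac\ell r\,\Sigma(a\wedge r,b\wedge r)\le\frac\ell r\,\Sigma(r,r).$$
The integrand of $A^r$ is $(\Sigma^r)^{\rho/2}\ell^{-3-\rho/2}$. So the exterior of the square contributes at most
$$\Sigma(r,r)^{\rho/2}\,r^{-1-\rho/2}\le256\,A\big([r,2r]^2\big).$$

Put $A_0=A([0,\frac14]^2)$, and fix $N=N(\rho)$ with $\theta(1+256/N)\le1$. For at least one $r\in\{2^{-3},\dots,2^{-N-2}\}$ we have $A([r,2r]^2)\le A_0/N$. For this $r$ it follows that $\mathcal K(r)\le A_0$.

Finally, $\phi_i(b)|n_i(b)|\le C(\|f\|_\infty/b)^{\rho+1}$. Therefore
$$\int_0^{1/2}D\,d\nu\ge A_0-\mathcal K(\tfrac12)\ge\mathcal K(r)-\mathcal K(\tfrac12)\ge-C(\rho)\|f\|_\infty^{\rho+1}.$$
This proves Proposition 5 and completes the proof of Theorem 1. ∎
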